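\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tx}{\tilde{x}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\val}{val}

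\begin{document}
\title[ADMM for global optimization]{ADMM for Global Optimization with Biaffine Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the alternating direction method of multipliers (ADMM) can solve nonconvex problems with biaffine constraints to global optimality. The objective is a quadratic function of any number of blocks plus a lower semicontinuous function of a final block. Suppose that there is no duality gap and that the Lagrangian grows quadratically at some optimal multiplier. Then ADMM with a sufficiently \emph{small} fixed penalty converges with high probability to the global minimizer, from any starting point, and reaches a given accuracy in polynomially many iterations. The method keeps exact block minimization and the full multiplier step. We add only a large bound on the variables and an occasional small random perturbation. No range condition, constraint qualification, or smoothness of the final block is needed. We also prove that averages of the iterates solve the convex relaxation whether or not it is exact, and that limits of moderate size are almost surely near-optimal. Applications include factorized robust principal component analysis without slack variables, maximum cut, and polynomial optimization.
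\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{alternating direction method of multipliers} (ADMM) \cite{GM76,GM75} applies to problems whose variables come in blocks,
\[
(P)\qquad
\left\{
\begin{array}{rl}
\inf\limits_{x_1,\ldots,x_n,z} & F(x_1,\ldots,x_n)+g(z)\\
& A(x_1,\ldots,x_n)+Qz=0.
\end{array}\right.
\]
Write $c(x,z)=A(x)+Qz$. The Lagrangian and the augmented Lagrangian with penalty $\rho>0$ are
\[
\Lag(x,z,w)=F(x)+g(z)+\la w,c(x,z)\ra,\qquad
\Lag_\rho(x,z,w)=\Lag(x,z,w)+\frac{\rho}{2}\|c(x,z)\|^2 .
\]
One iteration minimizes $\Lag_\rho$ over $x_1,\ldots,x_n,z$ in turn and then replaces $w$ by $w+\rho\,c(x,z)$.

For convex problems with two blocks and linear constraints, the method finds a global minimizer under mild assumptions \cite{BPCPE}. With three blocks it can diverge \cite{CHYY}, although a small penalty restores convergence when the blocks are strongly convex \cite{HY}. The nonconvex theory \cite{HLR,LP,WYZ} takes $\rho$ large, so that $\Lag_\rho$ decreases along the iterates, and concludes that limit points are stationary.

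Gao, Goldfarb, and Curtis \cite{GGC} carried this theory over to \emph{multiaffine} constraints. They require the range condition $\operatorname{Im}(Q)\supseteq\operatorname{Im}(A)$ and a smooth objective term in $z$. These requirements exclude several of their motivating problems, such as factorized robust principal component analysis, unless the problem is altered by penalized slack variables. They suggest that this limitation may belong to ADMM itself. Later work gives rates for multiaffine quadratic constraints \cite{CCEK}, and modified multiplier methods that dispense with the range condition \cite{ZL,SS,LDWW}. Strict saddle points are avoided in some linearly constrained settings \cite{HLeeR,LZL}. All of these results concern stationary points of first or second order.

In the applications of \cite{GGC}, however, the object of interest is a \emph{global} minimizer. Its optimality can often be certified by a Lagrange multiplier, which is to say that the semidefinite relaxation of the problem \cite{Shor} is exact. Such a certificate does not make the nonconvex problem benign. In maximum cut, for example, every feasible point is a local minimizer. The certificate is therefore normally exploited by solving the relaxation. The storage-optimal methods of \cite{DYCTU,WK} do so by first running a convex method on the dual problem. The method of Wang and K{\i}l{\i}n\c{c}-Karzan \cite{WK} then uses a multiplier that makes the Lagrangian strongly convex, as we do in our analysis. For the augmented Lagrangian method on a low-rank factorization \cite{BM}, Ding, Lu, and Yang \cite{DLY} show that gradient descent solves the subproblems globally, provided that the primal and dual variables start near a solution.

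In this paper we prove that ADMM finds the certified minimizer directly, in the original variables and from an arbitrary starting point. We take $F$ quadratic and $A$ multiaffine of degree two, and we take the penalty to be small. We confine the variables to a large ball and occasionally perturb $x$ by a small random vector. There are no inner loops, eigenvalue computations, or changes of the penalty. Our results are as follows.
\begin{enumerate}
\item If $(P)$ has a \emph{strict certificate} (Definition~\ref{def:cert}), then the iterates converge to the global minimizer with high probability, with a polynomial iteration bound (Theorem~\ref{thm:global}). The matrix $Q$ is arbitrary, and $g$ may be nonsmooth and extended-valued.
\item Whether or not the relaxation is exact, the empirical distribution of the iterates solves it to any prescribed accuracy (Theorem~\ref{thm:average}).
\item Without any certificate, a limit of moderate size is almost surely near-optimal, even in comparison with the relaxation (Theorem~\ref{thm:limits}).
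\end{enumerate}
Thus ADMM with a small penalty has essentially the power of Lagrangian duality. We know of no published global optimality guarantee for ADMM on a general class of nonlinearly constrained problems.

\subsection{Organization of this paper}
Section~\ref{sec:problems} defines the problem class, and Section~\ref{sec:examples} gives examples. Section~\ref{sec:main} states the algorithm and the main results. Section~\ref{sec:prelim} contains two preliminary lemmas. Section~\ref{sec:general} derives properties of the iteration that need no certificate, and Section~\ref{sec:analysis} proves the theorems. Proofs for Sections~\ref{sec:examples} and~\ref{sec:prelim} are in Appendix~\ref{app:proofs}.

\subsection{Notation and Definitions}
We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{op}$ for the operator norm, and $\|\cdot\|_*$ for the nuclear norm. For a complex vector $v$, $v^H$ is its conjugate transpose. The symbol $\one\{\cdot\}$ is $1$ when the enclosed statement holds and $0$ otherwise. Gradients are taken with respect to $x$.

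\section{Biaffine Constrained Problems}\label{sec:problems}

In $(P)$, let $x=(x_1,\ldots,x_n)\in\RR^N$, $z\in\RR^{N'}$, and $w\in\RR^m$. We assume that $F$ and the components of $A$ are polynomials of degree at most two, that $Q$ is linear, and that $g$ is proper and lower semicontinuous. We call $(P)$ \emph{biaffine} if $A$ is affine in each block $x_i$ when the others are fixed. The number of blocks is arbitrary, and $z$ may be absent. Inequality constraints, conic constraints, and nonsmooth functions of $x$ can all be expressed through $g$. Put
\[
h(x,w)=F(x)+\la w,A(x)\ra,\qquad S(w)=\nabla^2 h(\cdot,w),\qquad
\omega(w)=\max\{0,-\lambda_{\min}(S(w))\}.
\]
For a biaffine problem, the block diagonal part $D$ of $S(w)$ does not depend on $w$. We write $M(w)$ for the block lower triangular part of $S(w)$, diagonal blocks included, so that $M+M^T=S+D$.

\begin{defi}\label{def:cert}
A multiplier $w^*$ is a \emph{strict certificate} with modulus $\mu>0$ for a feasible point $(x^*,z^*)$ with finite value $p^*=F(x^*)+g(z^*)$ if
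\[
\Lag(x,z,w^*)\ge p^*+\frac{\mu}{2}\|x-x^*\|^2\qquad\text{for all }x,z.
\]
If $g$ is not convex, we require this with $\frac{\mu}{2}\|Q(z-z^*)\|^2$ added to the right-hand side.
\end{defi}

A certified point is a global minimizer. For convex $g$, the definition says that $w^*$ is a Karush--Kuhn--Tucker (KKT) multiplier with $S(w^*)\succeq\mu I$. The multiplier need not be unique, and $S(w)$ may be indefinite for other values of $w$.

\begin{defi}
A \emph{relaxed solution} is a finitely supported probability measure $\pi$ on pairs $(y,\zeta)\in\RR^N\times\operatorname{dom}(g)$ with $\EE_\pi c(y,\zeta)=0$. Its value is $\val(\pi)=\EE_\pi[F(y)+g(\zeta)]$. It is \emph{$\Lambda$-bounded} if $\|y\|,\|\zeta\|\le\Lambda$ on its support.
\end{defi}

The dual function $d(w)=\inf_{x,z}\Lag(x,z,w)$ satisfies $d(w)\le\val(\pi)$ for all $w$ and $\pi$. When $g$ is convex, only the first two moments of $y$ and the mean of $\zeta$ matter. Minimizing $\val(\pi)$ is then the semidefinite relaxation of $(P)$.

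\section{Examples of Applications}\label{sec:examples}

\subsection{Quadratically Constrained Problems and Max-Cut}
Squares of variables can be removed from the constraints without losing the certificate. Let $A$ be any quadratic map, with homogeneous quadratic part $A_2$. Introduce two copies $x_1,x_2$ of $x$, and put $u=\frac12(x_1+x_2)$ and $v=\frac12(x_1-x_2)$. The problem
\begin{equation}\label{eq:dup}
\inf\ \{F(u)+\kappa\|v\|^2+g(z):\ A(u)-A_2(v)+Qz=0,\ x_1-x_2=0\}
\end{equation}
is equivalent to $(P)$ and is biaffine in $(x_1,x_2)$. Its Lagrangian at the multiplier $(w^*,0)$ is
\[
\Lag(u,z,w^*)+\kappa\|v\|^2-\la w^*,A_2(v)\ra .
\]
Hence a strict certificate for $(P)$ gives one for \eqref{eq:dup} when $\kappa$ is large enough.

For example, maximum cut asks for $\min\{y^TWy: y_i^2=1\text{ for all }i\}$. Suppose that its relaxation has a rank-one solution and an optimal dual slack matrix of corank one. The kernel of that matrix is spanned by a sign vector, so deleting its first row and column leaves a positive definite matrix. After we fix $y_1=1$, the problem therefore has a strict certificate. Theorem~\ref{thm:global} selects the best of exponentially many local minimizers.

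\subsection{Factorized Nuclear Norm Problems}\label{sec:nuclear}
Let $\cA$ be linear, let $g$ be a polyhedral convex function, and consider minimizing
\[
\phi(X)=\|X\|_*+g(b-\cA X).
\]
This includes matrix completion. It also includes robust principal component analysis (RPCA), where $\cA$ is the identity and $g=\lambda\|\cdot\|_1$. A minimizer $X^*$ is \emph{sharp} if $\phi(X)\ge\phi(X^*)+\alpha\|X-X^*\|$ for some $\alpha>0$ and all $X$. For RPCA, sharpness follows from the usual conditions for exact recovery, namely a strict dual certificate together with transversality of the low-rank and sparse tangent spaces \cite{CSPW,CLMW}.

The factorized problem that we consider is
\[
(\mathrm{NN}_\gamma)\qquad
\left\{
\begin{array}{rl}
\inf\limits_{U,V,z} & \frac12\|U-\gamma G\|^2+\frac12\|V\|^2+g(z)\\
& \cA(UV^T)+z=b.
\end{array}\right.
\]
For $\gamma=0$ and RPCA data, this is the problem (RPCA2) that lies outside the theory of \cite{GGC}. A small shift $\gamma G$ breaks the rotational symmetry of the factors, and it does not change their product at the optimum.

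\begin{prop}\label{prop:nuclear}
Let $X^*$ be a sharp minimizer of $\phi$, of rank $r\ge1$, with compact singular value decomposition $E_1\Sigma E_2^T$. Let $U,V,G$ have $r$ columns, and let $E_1^TG$ be nonsingular, as it is for almost every $G$. For all sufficiently small $\gamma>0$, problem $(\mathrm{NN}_\gamma)$ has a strictly certified minimizer, and this minimizer satisfies $U^*(V^*)^T=X^*$.
\end{prop}

By Theorem~\ref{thm:global}, ADMM then recovers $X^*$ exactly, at the true rank and from any initialization.

Theorem~\ref{thm:average} applies to RPCA with $\gamma=0$, without sharpness, and with factors of \emph{any} width. To see this, let $X^*=\sum_i\sigma_iu_iv_i^T$ be the singular value decomposition of a minimizer, and let $Y^*$ solve the dual problem. Let $\pi$ choose, with probability $\sigma_i/\|X^*\|_*$, the factors whose only nonzero columns are $\|X^*\|_*^{1/2}u_i$ and $\|X^*\|_*^{1/2}v_i$, together with $z=b-X^*$. (If $X^*=0$, take both factors zero.) Then $\val(\pi)=\min\phi$. For $0<t<1$, the multiplier $w^\circ=-(1-t)Y^*$ has $S(w^\circ)\succeq tI$ and $d(w^\circ)=(1-t)\min\phi$. Since $\|UV^T\|_*\le\frac12(\|U\|^2+\|V\|^2)$, the average of the products $U^k(V^k)^T$ approximately solves RPCA, even when $U$ and $V$ are single columns.

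\subsection{Polynomial Optimization}
Constraints of higher degree, including general multiaffine ones, can be reached by adding variables.

\begin{prop}\label{prop:poly}
Consider minimizing a polynomial $p(t)$ subject to polynomial constraints $\psi_i(t)=0$ and $q_l(t)\ge0$, where $q_1(t)=R^2-\|t\|^2$ with $R>0$. Suppose that the global minimizer is unique, and that linear independence of the active gradients, strict complementarity, and second-order sufficiency hold there. Then the problem has an equivalent biaffine formulation $(P)$ with convex $g$ and a strict certificate.
\end{prop}

The formulation uses the monomials in $t$ up to some degree. That degree depends on the instance and may be large.

\section{Main Results}\label{sec:main}

Algorithm~\ref{alg:admm} has a single parameter, the penalty $\rho$. Its iterations are grouped into \emph{epochs} $I_j=\{(j-1)T+1,\ldots,jT\}$ of length $T=\lceil\rho^{-1/14}\rceil$. The number $T$ also serves as a bound on each block. After each epoch, $x$ receives a random \emph{kick} whose size is tied to the recent residuals. If the $z$-subproblem has several solutions, any measurable selection may be used.

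\begin{algorithm}[ht]
\caption{Perturbed ADMM}\label{alg:admm}
\begin{algorithmic}
\STATE \textbf{Input:} $x^0,z^0,w^0,\rho$. Set $T=\lceil\rho^{-1/14}\rceil$ and $\tx^0=x^0$.
\FOR{$j=1,2,\ldots$}
\FOR{$k\in I_j$}
\FOR{$i=1,\ldots,n$}
\STATE $x_i^k=\argmin_{\|x_i\|\le T}\Lag_\rho(x_1^k,\ldots,x_{i-1}^k,x_i,\tx_{i+1}^{k-1},\ldots,\tx_n^{k-1},z^{k-1},w^{k-1})$
\ENDFOR
\STATE $z^k\in\argmin_{\|z\|\le T}\Lag_\rho(x^k,z,w^{k-1})$
\STATE $c^k=c(x^k,z^k)$,\quad $w^k=w^{k-1}+\rho c^k$,\quad $\Delta^k=x^k-\tx^{k-1}$,\quad $\tx^k=x^k$
\ENDFOR
\STATE $\beta_j=\frac1T\sum_{k\in I_j}(\|\Delta^k\|+\|c^k\|)$,\quad $f_j=(1+\rho j)^{-2/3}$,\quad $s_j=\sqrt{\rho}\,(\beta_j+f_j)$
\STATE Draw $\xi_j$ uniformly from the unit sphere of $\RR^N$, independently of the past
\STATE If $\|x^{jT}\|\le T/2$, set $\tx^{jT}=x^{jT}+s_j\xi_j$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Assumptions and Main Results}
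One number $\Lambda\ge4$ measures the size and conditioning of an instance. Throughout, $a_0$ is a sufficiently large absolute constant.

\begin{asm}\label{asm:base}
Problem $(P)$ is biaffine and $D\succeq\Lambda^{-1}I$. The dimensions $N,N',m$, the absolute values of the coefficients of $F,A,Q$, and the norms of $x^0,z^0,w^0$ are at most $\Lambda$. The domain of $g$ contains a point of norm at most $\Lambda$.
\end{asm}

\begin{asm}\label{asm:cert}
A feasible point $(x^*,z^*)$ has a strict certificate $w^*$ with modulus $1/\Lambda$, and $\|x^*\|,\|z^*\|,\|w^*\|\le\Lambda$.
\end{asm}

A biaffine problem with a strict certificate satisfies both assumptions, for any given starting point, once $\Lambda$ is large. Indeed, $D$ is the block diagonal part of $S(w^*)$.

\begin{thm}\label{thm:global}
Suppose that Assumptions~\ref{asm:base} and~\ref{asm:cert} hold and that $0<\rho\le\Lambda^{-a_0}$. With probability at least $1-\rho^{1/42}$, the iterates of Algorithm~\ref{alg:admm} satisfy
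\[
x^k\to x^*,\qquad Qz^k\to Qz^*,\qquad F(x^k)+g(z^k)\to p^*,
\]
the multipliers $w^k$ converge, and $\sum_k\|x^k-x^*\|^2<\infty$. On the same event, for every integer $K\ge1/\rho$,
\begin{equation}\label{eq:rate}
\min_{1\le k\le K}\Big\{\Lag(x^k,z^k,w^*)-p^*+\rho\|c^k\|^2\Big\}\le\frac{56\Lambda^2}{\rho K}.
\end{equation}
\end{thm}

With $\rho=\Lambda^{-a_0}$ and $0<\epsilon\le1$, the bound \eqref{eq:rate} gives an iterate with $\|x^k-x^*\|\le\epsilon$ and $\|c^k\|\le\epsilon$ within $\Lambda^{O(1)}\epsilon^{-2}$ iterations. The next result allows a duality gap.

\begin{asm}\label{asm:relax}
For some $\epsilon\in[1/\Lambda,1]$, there are a $\Lambda$-bounded relaxed solution $\pi$ and a multiplier $w^\circ$ with
\[
\|w^\circ\|\le\Lambda,\qquad S(w^\circ)\succeq\Lambda^{-1}I,\qquad\val(\pi)\le d(w^\circ)+\epsilon .
\]
\end{asm}

\begin{thm}\label{thm:average}
Suppose that Assumptions~\ref{asm:base} and~\ref{asm:relax} hold and that $0<\rho\le\Lambda^{-a_0}$. Let $K$ be a multiple of $T$ with $\Lambda^2/(\rho\epsilon)\le K\le2\Lambda^2/(\rho\epsilon)$. With probability at least $1-\rho^{1/42}$,
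\[
\Big\|\frac1K\sum_{k=1}^Kc(x^k,z^k)\Big\|\le\frac{6\epsilon}{\Lambda},\qquad
\frac1K\sum_{k=1}^K\big(F(x^k)+g(z^k)\big)\le d(w^\circ)+35\epsilon .
\]
\end{thm}

Recall that $d(w^\circ)$ is a lower bound on the value of every relaxed solution. The last result needs no certificate of either kind.

\begin{thm}\label{thm:limits}
Suppose that Assumption~\ref{asm:base} holds and that $0<\rho\le\Lambda^{-a_0}$. Almost surely, the following is true. If $(x^k,w^k)\to(\bar x,\bar w)$ with $\|\bar x\|,\|\bar w\|\le\Lambda$, then $c^k\to0$, $S(\bar w)\succeq-\Lambda^{-5}I$, and
\[
\limsup_{k\to\infty}\big(F(x^k)+g(z^k)\big)\le\val(\pi)+\frac1\Lambda
\]
for every $\Lambda$-bounded relaxed solution $\pi$.
\end{thm}

\subsection{Discussion of Assumptions}

\subsubsection{Assumption~\ref{asm:cert}}
Every feasible point is a relaxed solution, so a limit as in Theorem~\ref{thm:limits} is nearly a global minimizer. If some relaxed solution has value strictly below $\inf(P)$, then for large $\Lambda$ such a limit almost surely does not exist. In this sense a zero gap is necessary in Theorem~\ref{thm:global}.

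Strictness is an additional requirement. It fails for $\min\{x^2+y^2:xy=1\}$, the counterexample of \cite{GGC}, which has two minimizers. By Proposition~\ref{prop:nuclear}, it holds when $x^2$ is replaced by $(x-\gamma)^2$ with small $\gamma>0$.

\subsubsection{Assumption~\ref{asm:relax}}
Suppose that $\val(\pi)=d(w^*)$ for some $\pi$ and $w^*$, and that some $w'$ has $S(w')\succ0$ and $d(w')>-\infty$. Since $d$ is concave and $S(w^*)\succeq0$, the multiplier $w^\circ=(1-t)w^*+tw'$ satisfies the assumption for small $t>0$, with $\Lambda=O(1/\epsilon)$. So the assumption asks only for strong duality and dual strict feasibility in the \emph{relaxation}.

\subsubsection{The bound and the kicks}
For convex $g$, every KKT point inside the balls is a fixed point of the unperturbed iteration. Some perturbation is therefore needed for a result that covers every starting point. On the event of Theorem~\ref{thm:global} the kicks tend to zero, and the bounds on the blocks $x_i$ are eventually inactive. Each $x_i$-subproblem is a strongly convex quadratic problem on a ball.

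We have not optimized the exponents. The parameter values given by the proof establish polynomial bounds and are not meant for practical use. We also do not prove convergence of the last iterate when the certificate is only semidefinite.

\subsubsection{Outline of the argument}
As in the convex theory \cite{BPCPE}, we track the distance from $w^k$ to an optimal multiplier. When $\rho$ is small, the multiplier moves slowly. Where $S(w)$ is nearly positive semidefinite, an almost stationary $x$ almost minimizes the Lagrangian, and the multiplier step makes progress.

The difficulty lies in the region where $S(w)$ is indefinite, since there the multiplier may move in the wrong direction. In that region the block sweep is linearly unstable. A kick then either multiplies the residual by a large factor or sends $x$ far away. We show that far iterates move the multiplier toward the certificate, and that they outweigh the wrong steps.

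Using kicks to leave saddle points is an idea from \cite{JGNKJ,LHW}. There the kicks act on a fixed objective that the method decreases. Here the function changes at every iteration, and the argument must control the motion of the multiplier during each escape. Recovering a relaxed solution by averaging is classical for dual methods that minimize the Lagrangian globally \cite{LPS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unstable Gauss--Seidel Sweeps}
Gauss--Seidel iteration diverges on an indefinite matrix with positive diagonal, by the Ostrowski--Reich theorem \cite{Ost}. We need a rate of divergence that is polynomial in the data.

\begin{lma}\label{lma:spectral}
Let $S$ be a symmetric $N\times N$ matrix with block diagonal part $D\succeq\mu I$, $\mu>0$, and block lower triangular part $M$. Suppose that $\lambda_{\min}(S)\le-\omega<0$. Then there are $\lambda\in\mathbb{C}$ and a unit vector $v\in\mathbb{C}^N$ such that
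\[
v^H(M-S)=\lambda v^HM,\qquad
|\lambda|^{2N}\ge1+\frac{\mu\omega}{\|M\|_{op}^2},\qquad
\|Sv\|\ge\mu\,\frac{|\lambda|-1}{|\lambda|+1}.
\]
\end{lma}

\subsection{Random Directions}

\begin{lma}\label{lma:anti}
Let $\xi$ be uniform on the unit sphere of $\RR^N$, and let $\alpha\in\mathbb{C}$ and $u\in\mathbb{C}^N$. Then $|\alpha+u^H\xi|\ge\|u\|/\sqrt{2N}$ with probability at least $1/(4N)$.
\end{lma}

\section{General Properties of ADMM}\label{sec:general}

In this section we use only Assumption~\ref{asm:base}. The letter $C$ denotes a positive quantity that is at most a fixed power of $\Lambda$. It may change from line to line, but it never depends on $\rho$, $T$, $k$, or $j$. We have
\[
T^{-14}\le\rho\le2^{14}T^{-14}.
\]
By choosing $a_0$ large, we may assume that $T$ exceeds any of the finitely many quantities $C$ that occur below. We use this without comment.

Let $\cB=\{x:\|x_i\|\le T\text{ for all }i\}$ and $c^0=c(x^0,z^0)$. On $\cB$, the Jacobian $\nabla A$ has norm at most $CT$. By induction over the epochs, all $x^k$ and $\tx^k$ lie in $\cB$, and
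\begin{equation}\label{eq:crude}
\|c^k\|\le CT^2,\qquad\beta_j\le CT^2,\qquad s_j\le1 .
\end{equation}
It follows that
\begin{equation}\label{eq:drift}
\|w^k-w^l\|\le\rho T\beta_j\le C\rho T^3\le1\qquad\text{for }(j-1)T\le k,l\le jT .
\end{equation}
We call $w$ \emph{admissible} if $\|w\|\le6\Lambda$. In that case $S(w)$ and $M(w)$ have norm at most $C$. The maps $S$, $M$, and $\omega$ are $C$-Lipschitz everywhere.

Let $\sigma_k=\|\tx^{k-1}-x^{k-1}\|$ be the size of the kick preceding iteration $k$. It is zero unless $k=jT+1$ with $j\ge1$, and then it is at most $s_j$. Put
\[
e_k=\rho T^2\big(\|\Delta^k\|+\|c^{k-1}\|+\|c^k\|+\sigma_k\big),\qquad r_k=\|\Delta^k\|+e_k .
\]

\subsection{A Single Iteration}
Up to an error of order $e_k$, the updates of $x$ form a Gauss--Seidel sweep on $h(\cdot,w^{k-1})$.

\begin{lma}\label{lma:sweep}
For each $k\ge1$ there is a vector $\nu^k$, normal to $\cB$ at $x^k$, such that, with $S=S(w^{k-1})$ and $M=M(w^{k-1})$,
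\begin{align}
\|\nabla h(\tx^{k-1},w^{k-1})+M\Delta^k+\nu^k\|&\le Ce_k,\label{eq:before}\\
\|\nabla h(x^k,w^k)+(M-S)\Delta^k+\nu^k\|&\le Ce_k,\label{eq:after}\\
h(x^k,w^{k-1})-h(\tx^{k-1},w^{k-1})&\le-\tfrac1{4\Lambda}\|\Delta^k\|^2+Ce_k^2.\label{eq:descent}
\end{align}
In particular, if $w^{k-1}$ is admissible, then
\begin{equation}\label{eq:grad}
\|\nabla h(x^k,w^k)+\nu^k\|\le Cr_k .
\end{equation}
Moreover, for every $\zeta$ with $\|\zeta\|\le T$,
\begin{equation}\label{eq:zstep}
g(z^k)+\la w^k,Qz^k\ra\le g(\zeta)+\la w^k,Q\zeta\ra+\tfrac\rho2\|Q(z^k-\zeta)\|^2,
\end{equation}
and the last term can be omitted if $g$ is convex.
\end{lma}

\begin{proof}
Let $x^{k,i}$ be the value of $x$ just after block $i$ is updated. The optimality condition for that block is
\[
\nabla_ih(x^{k,i},w^{k-1})+\rho\,\nabla_iA(x^{k,i})^Tc(x^{k,i},z^{k-1})+\nu_i^k=0,
\]
where $\nu_i^k$ is normal to the ball at $x_i^k$. The first term is block $i$ of $\nabla h(\tx^{k-1},w^{k-1})+M\Delta^k$. The second has norm at most $Ce_k$, because $\|c(x^{k,i},z^{k-1})\|\le\|c^{k-1}\|+CT(\|\Delta^k\|+\sigma_k)$. This proves \eqref{eq:before}. Then \eqref{eq:after} and \eqref{eq:grad} follow from
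\[
\nabla h(x^k,w^k)=\nabla h(\tx^{k-1},w^{k-1})+S\Delta^k+\rho\nabla A(x^k)^Tc^k .
\]
Since $M+M^T=S+D$, the left side of \eqref{eq:descent} equals
\[
\la\nabla h(\tx^{k-1},w^{k-1})+M\Delta^k,\Delta^k\ra-\tfrac12\la\Delta^k,D\Delta^k\ra .
\]
We have $\la\nu^k,\Delta^k\ra\ge0$ because $\tx^{k-1}\in\cB$. So this expression is at most $Ce_k\|\Delta^k\|-\frac1{2\Lambda}\|\Delta^k\|^2$, which gives \eqref{eq:descent}.

To obtain \eqref{eq:zstep}, expand $\Lag_\rho(x^k,z^k,w^{k-1})\le\Lag_\rho(x^k,\zeta,w^{k-1})$. If $g$ is convex, apply \eqref{eq:zstep} at $z^k+t(\zeta-z^k)$, use convexity, divide by $t$, and let $t\downarrow0$.
\end{proof}

The next lemma compares an iterate with a relaxed solution. One of its two bounds grows only linearly with the distance, however indefinite $S(w^k)$ is. This is why far iterates are helpful.

\begin{lma}\label{lma:compare}
Let $\pi$ be a $\Lambda$-bounded relaxed solution, and let $w^{k-1},w^k$ be admissible. Put $\delta_k^2=\EE_\pi\|x^k-y\|^2$. Put $\theta_k=0$ if $g$ is convex, and $\theta_k=\frac\rho2\EE_\pi\|Q(z^k-\zeta)\|^2$ otherwise. Then
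\[
\Lag(x^k,z^k,w^k)\le\val(\pi)+\theta_k+Cr_k\delta_k+\min\big\{\tfrac12\omega(w^k)\delta_k^2,\ C\delta_k\big\}.
\]
\end{lma}

\begin{proof}
Write $h$ for the quadratic function $h(\cdot,w^k)$. For $\|y\|\le\Lambda$,
\begin{align*}
h(x^k)-h(y)&=\la\nabla h(x^k),x^k-y\ra-\tfrac12\la x^k-y,S(w^k)(x^k-y)\ra\\
&=\tfrac12\la\nabla h(x^k)+\nabla h(y),x^k-y\ra .
\end{align*}
We have $\|\nabla h(y)\|\le C$. Since $y\in\cB$, \eqref{eq:grad} gives $\la\nabla h(x^k),x^k-y\ra\le Cr_k\|x^k-y\|$. Use these facts in each of the two expressions, add \eqref{eq:zstep}, and average over $\pi$. The result follows because $\EE_\pi\Lag(y,\zeta,w^k)=\val(\pi)$.
\end{proof}

\subsection{A Single Epoch}
Let $\cR_j=\sum_{k\in I_j}(\|\Delta^k\|^2+\rho\|c^k\|^2)$.

\begin{lma}\label{lma:errors}
We have $\rho T\beta_j^2\le2\cR_j$. For every integer $\tau\ge1$,
\[
\sum_{k\le\tau T}(\sigma_k^2+e_k^2)\le C+\frac CT\sum_{j\le\tau}\cR_j .
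\]
\end{lma}

\begin{proof}
The first claim is the Cauchy--Schwarz inequality. It gives $s_j^2\le4\cR_j/T+2\rho f_j^2$. Also $\sum_j\rho f_j^2\le\int_0^\infty(1+t)^{-4/3}\,dt=3$. This bounds $\sum_k\sigma_k^2$. Finally,
\[
e_k^2\le4\rho^2T^4\big(\|\Delta^k\|^2+\|c^{k-1}\|^2+\|c^k\|^2+\sigma_k^2\big),
\]
and $\rho T^4\le1/T$.
\end{proof}

Let $\cF_j$ be the $\sigma$-algebra generated by $\xi_1,\ldots,\xi_{j-1}$. It determines $x^k,z^k,w^k$ for $k\le jT$. Put
\[
b_j=\min\{\beta_j+f_j,\,1\},\qquad
\mathrm{Far}_j=\big\{\|x^k\|>T/2\text{ for some }jT\le k\le(j+1)T\big\}.
\]
By \eqref{eq:crude} and the definition of $f_j$,
\begin{equation}\label{eq:bj}
b_j\ge f_j,\qquad\beta_j\le CT^2b_j,\qquad\textstyle\sum_jf_j=\infty .
\end{equation}
The following lemma is the key step. It does not depend on the scale of the residual, so it applies arbitrarily close to a spurious KKT point.

\begin{lma}\label{lma:escape}
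On the event that $\|w^{jT}\|\le5\Lambda$ and $\omega(w^{jT})\ge\Lambda^{-5}$,
\[
b_j\le C\,\EE\Big[\frac{\beta_{j+1}}{T^3}+\one\{\mathrm{Far}_j\}\ \Big|\ \cF_j\Big].
\]
\end{lma}

\begin{proof}
Condition on $\cF_j$ and put $l=jT$. If $\|x^l\|>T/2$, then $\mathrm{Far}_j$ is certain and there is nothing to prove. So we may assume that the kick is applied.

Let $\bar S=S(w^l)$ and $\bar M=M(w^l)$. Lemma~\ref{lma:spectral} gives $\lambda$ and $v$ with $|\lambda|\ge1+1/C$ and $\|\bar Sv\|\ge1/C$. In particular $|\lambda|^{-T}\le\rho$. Define
\[
u_l=v^H\nabla h(\tx^l,w^l),\qquad u_k=v^H\nabla h(x^k,w^k)\quad(k\in I_{j+1}).
\]

Suppose that $\mathrm{Far}_j$ does not occur. Then $\nu^k=0$ for $k\in I_{j+1}$. By \eqref{eq:drift}, the multipliers in this epoch are admissible, and the matrices in \eqref{eq:before} and \eqref{eq:after} are within $C\rho T^3$ of $\bar M$ and $\bar M-\bar S$. Since $v^H(\bar M-\bar S)=\lambda v^H\bar M$, we get
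\[
|u_{k-1}+v^H\bar M\Delta^k|+|u_k+\lambda v^H\bar M\Delta^k|\le C\big(e_k+\rho T^3\|\Delta^k\|\big)\qquad(k\in I_{j+1}).
\]
Hence
\[
|u_{k-1}|\le|\lambda|^{-1}|u_k|+C\big(e_k+\rho T^3\|\Delta^k\|\big).
\]
We iterate this through the epoch. We have $|u_{l+T}|\le CT\beta_{j+1}$ by \eqref{eq:grad}, and also $\|c^l\|\le T\beta_j$ and $\sigma_{l+1}\le\beta_j+f_j$. The result is
\begin{equation}\label{eq:upper}
|u_l|\le C\rho T^4(\beta_{j+1}+\beta_j+f_j).
\end{equation}

On the other hand, $u_l=v^H\nabla h(x^l,w^l)+s_j(\bar Sv)^H\xi_j$. By Lemma~\ref{lma:anti}, with conditional probability at least $1/(4N)$,
\begin{equation}\label{eq:lower}
|u_l|\ge\sqrt\rho\,(\beta_j+f_j)/C .
\end{equation}
Since $\sqrt\rho\,T^4\le CT^{-3}$, inequalities \eqref{eq:upper} and \eqref{eq:lower} together give $\beta_j+f_j\le C\beta_{j+1}/T^3$. Thus, with conditional probability at least $1/(4N)$, we have $b_j\le C\beta_{j+1}/T^3+\one\{\mathrm{Far}_j\}$. The right side is always nonnegative, so the claim follows.
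\end{proof}

\section{Convergence Analysis of Biaffine ADMM}\label{sec:analysis}

\subsection{An Estimate Common to Theorems~\ref{thm:global} and~\ref{thm:average}}
Under Assumption~\ref{asm:relax}, let $\pi,w^\circ,\epsilon$ be as stated there. Under Assumption~\ref{asm:cert}, let $\pi$ be the point mass at $(x^*,z^*)$, and let $w^\circ=w^*$ and $\epsilon=0$. In both cases $S(w^\circ)\succeq\Lambda^{-1}I$. Let $x^\circ$ minimize $h(\cdot,w^\circ)$, and define
\[
\Gamma(x,z)=\Lag(x,z,w^\circ)-d(w^\circ),\qquad\Gamma_k=\Gamma(x^k,z^k),\qquad V_k=\frac{\|w^k-w^\circ\|^2}{2\rho}.
\]
Then $\Gamma(x,z)\ge\frac1{2\Lambda}\|x-x^\circ\|^2$ and $\EE_\pi\Gamma\le\epsilon$. Consequently $\|x^\circ\|\le C$, and in the notation of Lemma~\ref{lma:compare},
\begin{equation}\label{eq:delta}
\delta_k^2\le4\Lambda(\Gamma_k+\epsilon),\qquad\theta_k\le\tfrac18(\Gamma_k+\epsilon).
\end{equation}
For nonconvex $g$, the second bound follows from $\theta_k\le\rho\Lambda\Gamma_k$ under Assumption~\ref{asm:cert}, and from $\theta_k\le C\rho T^2$ under Assumption~\ref{asm:relax}.

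Call iteration $k$ \emph{bad} if $\omega(w^k)>1/(16\Lambda)$, and \emph{good} otherwise. Put
\[
\eta_k=\one\{k\text{ is bad}\}\min\{\|c^k\|,1\}.
\]

\begin{lma}\label{lma:dual}
There is a quantity $C_1$, at most a fixed power of $\Lambda$, with the following property. Put $\hG_k=\Gamma_k$ for good $k$ and $\hG_k=\max\{\Gamma_k-2C_1,0\}$ for bad $k$. If $w^{k-1}$ and $w^k$ are admissible, then
\[
\la w^k-w^\circ,c^k\ra\le-\tfrac12\hG_k+2\epsilon+Cr_k^2+C\eta_k .
\]
\end{lma}

\begin{proof}
The left side equals $\Lag(x^k,z^k,w^k)-d(w^\circ)-\Gamma_k$. We apply Lemma~\ref{lma:compare} and \eqref{eq:delta}. By Young's inequality, $Cr_k\delta_k\le\frac18(\Gamma_k+\epsilon)+Cr_k^2$. For good $k$ we use $\frac12\omega(w^k)\delta_k^2\le\frac18(\Gamma_k+\epsilon)$. For bad $k$ we use $C\delta_k\le\frac18(\Gamma_k+\epsilon)+C_1$, which defines $C_1$. Thus
\[
\la w^k-w^\circ,c^k\ra\le-\tfrac12\Gamma_k+2\epsilon+Cr_k^2+C_1\one\{k\text{ is bad}\}.
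\]
This proves the claim unless $k$ is bad, $\Gamma_k<2C_1$, and $\|c^k\|<1$. In that case $\hG_k=0$, and the left side is at most $7\Lambda\|c^k\|=7\Lambda\eta_k$.
\end{proof}

Let $\cE_j=\cR_j+\sum_{k\in I_j}\hG_k$. The next bound holds for every realization of the kicks.

\begin{lma}\label{lma:path}
If $w^0,\ldots,w^{\tau T}$ are admissible, then
\[
V_{\tau T}+\frac14\sum_{j\le\tau}\cE_j\le V_0+2\epsilon\tau T+CT^2+C\sum_{k\le\tau T}\eta_k .
\]
\end{lma}

\begin{proof}
All sums run over $1\le k\le\tau T$ or $1\le j\le\tau$. We first bound $\sum\|\Delta^k\|^2$. The quantity $U_k=h(x^k,w^k)-h(x^\circ,w^k)$ satisfies $|U_k|\le CT^2$, and
\begin{align*}
U_k-U_{k-1}={}&\big[h(\tx^{k-1},w^{k-1})-h(x^{k-1},w^{k-1})\big]+\big[h(x^k,w^{k-1})-h(\tx^{k-1},w^{k-1})\big]\\
&+\rho\la c^k,A(x^k)-A(x^\circ)\ra .
\end{align*}
The first bracket vanishes unless a kick was applied. If one was, then $\nu^{k-1}=0$, and \eqref{eq:grad} bounds the bracket by
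\[
Cr_{k-1}\sigma_k+C\sigma_k^2\le\tfrac1{8\Lambda}\|\Delta^{k-1}\|^2+C(e_{k-1}^2+\sigma_k^2).
\]
The second bracket is bounded by \eqref{eq:descent}. For the last term, note that $\|x^k-x^\circ\|\le C(\hG_k^{1/2}+\one\{k\text{ is bad}\})$. With \eqref{eq:crude}, this gives
\[
\rho\la c^k,A(x^k)-A(x^\circ)\ra\le C\rho T\|c^k\|\,\|x^k-x^\circ\|\le\frac CT\big(\rho\|c^k\|^2+\hG_k\big)+C\eta_k .
\]
Summing over $k$ and using Lemma~\ref{lma:errors}, we obtain
\begin{equation}\label{eq:steps}
\sum\|\Delta^k\|^2+\sum r_k^2\le CT^2+\frac CT\sum\cE_j+C\sum\eta_k .
\end{equation}

Next, $V_k-V_{k-1}=\la w^k-w^\circ,c^k\ra-\frac\rho2\|c^k\|^2$. By Lemma~\ref{lma:dual},
\[
V_{\tau T}+\frac12\sum\cE_j\le V_0+2\epsilon\tau T+\frac12\sum\|\Delta^k\|^2+C\sum r_k^2+C\sum\eta_k .
\]
Substitute \eqref{eq:steps} and absorb the term $\frac CT\sum\cE_j$ into the left side.
\end{proof}

It remains to control $\sum\eta_k$. Let $\chi$ be the continuous function that is $0$ on $[0,\frac1{64\Lambda}]$, is $1$ on $[\frac1{32\Lambda},\infty)$, and is affine in between. Put $\chi_j=\chi(\omega(w^{jT}))$. By \eqref{eq:drift},
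\begin{equation}\label{eq:chi}
|\chi_{j+1}-\chi_j|\le C\rho T\beta_{j+1},\qquad\text{and}\qquad\chi_j=1\text{ if }I_j\text{ contains a bad iteration}.
\end{equation}
In particular $\sum_{k\in I_j}\eta_k\le T\chi_jb_j$.

\begin{prop}\label{prop:main}
Let $J$ be a positive integer with $\epsilon JT\le2\Lambda^2/\rho$. If $\epsilon=0$, we also allow $J=\infty$. With probability at least $1-\rho^{1/42}$, we have $\|w^{jT}-w^\circ\|\le4\Lambda$ for all $j\le J$, and
\begin{equation}\label{eq:event}
\sum_{j\le J}\cE_j\le\frac{28\Lambda^2}{\rho},\qquad T\sum_{j\le J}\chi_jb_j\le\frac1{\rho\sqrt T}.
\end{equation}
\end{prop}

\begin{proof}
First let $J$ be finite. Let $\tau$ be the smaller of $J$ and the first $j$ with $\|w^{jT}-w^\circ\|>4\Lambda$. This is a stopping time for $(\cF_j)$. By \eqref{eq:drift}, $w^0,\ldots,w^{\tau T}$ are admissible. Put
\[
H=T\sum_{j\le\tau}\chi_jb_j .
\]
Since $V_0\le2\Lambda^2/\rho$, Lemma~\ref{lma:path} gives
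\begin{equation}\label{eq:pathH}
V_{\tau T}+\frac14\sum_{j\le\tau}\cE_j\le\frac{6\Lambda^2}{\rho}+CT^2+CH .
\end{equation}

If $j<\tau$ and $\chi_j>0$, then Lemma~\ref{lma:escape} applies, because $1/(64\Lambda)\ge\Lambda^{-5}$. We bound the two terms that it produces. An iterate with $\|x^k\|>T/2$ has $\hG_k\ge T^2/C$, so
\[
\one\{\mathrm{Far}_j\}\le\frac{C}{T^2}(\cE_j+\cE_{j+1}).
\]
By \eqref{eq:chi}, \eqref{eq:bj}, and Lemma~\ref{lma:errors},
\[
\chi_j\beta_{j+1}\le\chi_{j+1}\beta_{j+1}+C\rho T\beta_{j+1}^2\le CT^2\chi_{j+1}b_{j+1}+C\cE_{j+1}.
\]
Now multiply the inequality of Lemma~\ref{lma:escape} by the $\cF_j$-measurable factor $T\chi_j\one\{j<\tau\}$, take expectations, and sum over $j$. The term $j=\tau$ of $H$ is at most $T$. Therefore
\[
\EE H\le T+\frac CT\,\EE H+\frac CT\,\EE\sum_{j\le\tau}\cE_j .
\]
We substitute \eqref{eq:pathH}. Since $H\le TJ$ is bounded, we can absorb the multiples of $\EE H$ and conclude that $\EE H\le C/(\rho T)$.

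By Markov's inequality, $H\le1/(\rho\sqrt T)$ except with probability at most $C/\sqrt T\le T^{-1/3}\le\rho^{1/42}$. On this event the right side of \eqref{eq:pathH} is at most $7\Lambda^2/\rho$. Hence $\|w^{\tau T}-w^\circ\|^2\le14\Lambda^2<(4\Lambda)^2$. It follows that $\tau=J$, and all the claims hold.

Finally, $H$ is nondecreasing in $J$, so the events just constructed decrease with $J$. Their intersection gives the case $J=\infty$.
\end{proof}

On the event of Proposition~\ref{prop:main}, \eqref{eq:chi} and $b_j\ge f_j$ show that, for every finite $J'\le J$,
\begin{equation}\label{eq:count}
\#\{k\le J'T:\ k\text{ is bad}\}\le\frac1{\rho\sqrt T\,f_{J'}}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:global}}
\begin{proof}
Here $x^\circ=x^*$ and $d(w^\circ)=p^*$. We work on the event of Proposition~\ref{prop:main} with $J=\infty$.

\emph{The rate.} Let $K\ge1/\rho$ and $J'=\lfloor K/T\rfloor$. Then $J'T\ge3K/4$. By \eqref{eq:count}, at most $(\rho^{-1}+J')/\sqrt T\le K/4$ of the first $J'T$ iterations are bad. So at least $K/2$ of them are good. The sum of $\Gamma_k+\rho\|c^k\|^2$ over all good iterations is at most $28\Lambda^2/\rho$. This proves \eqref{eq:rate}.

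\emph{Primal convergence.} By \eqref{eq:event}, \eqref{eq:bj}, and Lemma~\ref{lma:errors}, the series $\sum\chi_j\beta_j$, $\sum\chi_jf_j$, and $\sum\beta_j^2$ converge. We have
\[
|\chi_j^2-\chi_{j-1}^2|\le2\chi_j|\chi_j-\chi_{j-1}|+|\chi_j-\chi_{j-1}|^2,
\]
and the right side is summable by \eqref{eq:chi}. Thus $\chi_j$ converges. Its limit is $0$, because $\sum f_j=\infty$. Hence only finitely many iterations are bad.

It follows that $\sum\Gamma_k$, $\sum\|c^k\|^2$, and $\sum r_k^2$ are finite. Therefore $\sum\|x^k-x^*\|^2<\infty$ and $Qz^k=c^k-A(x^k)\to Qz^*$. Also
\[
F(x^k)+g(z^k)=p^*+\Gamma_k-\la w^*,c^k\ra\to p^*,
\]
and in particular $g(z^k)\to g(z^*)$.

\emph{Dual convergence.} Let $\bar w$ be a limit point of the bounded sequence $w^k$. For large $k$ we have $\nu^k=0$, so \eqref{eq:grad} gives $\nabla h(x^*,\bar w)=0$. Hence $h(x^k,\bar w)\ge h(x^*,\bar w)-C\Gamma_k$. Next fix $k$, take $\zeta=z^k$ in \eqref{eq:zstep}, and pass to the limit along the iterations whose multipliers tend to $\bar w$. By Definition~\ref{def:cert}, this gives
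\[
g(z^k)+\la\bar w,Qz^k\ra\ge g(z^*)+\la\bar w,Qz^*\ra-C\Gamma_k .
\]
Adding the two bounds, we find $\Lag(x^k,z^k,\bar w)\ge p^*-C\Gamma_k$. For good $k$, Lemma~\ref{lma:dual} gives $\Lag(x^k,z^k,w^k)\le p^*+\Gamma_k+Cr_k^2$. So for all large $k$,
\[
\|w^k-\bar w\|^2-\|w^{k-1}-\bar w\|^2\le2\rho\la w^k-\bar w,c^k\ra\le C(\Gamma_k+r_k^2).
\]
The right side is summable, so $\|w^k-\bar w\|$ converges. Its limit is zero by the choice of $\bar w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:average}}
\begin{proof}
Apply Proposition~\ref{prop:main} with $J=K/T$. Since $J\le2\Lambda^3/(\rho T)\le1/\rho$, we have $f_J\ge1/2$. By \eqref{eq:event} and \eqref{eq:count},
\[
\sum_{k\le K}\Gamma_k\le\frac{28\Lambda^2}{\rho}+\frac{4C_1}{\rho\sqrt T}\le\frac{29\Lambda^2}{\rho}\le29\epsilon K .
\]
The average $\bar c$ of $c^1,\ldots,c^K$ equals $(w^K-w^0)/(\rho K)$. Since $\|w^K-w^0\|\le6\Lambda$, we get $\|\bar c\|\le6\epsilon/\Lambda$. The average objective value is
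\[
d(w^\circ)+\frac1K\sum_{k\le K}\Gamma_k-\la w^\circ,\bar c\ra\le d(w^\circ)+35\epsilon .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}
\begin{proof}
Fix $j_0\ge1$. Let $\tau$ be the first $j\ge j_0$ at which one of the following fails:
\begin{equation}\label{eq:three}
\|w^{jT}\|\le5\Lambda,\qquad\omega(w^{jT})\ge\Lambda^{-5},\qquad\|x^k\|\le T/2\ \text{ for all }k\in I_j .
\end{equation}
For $j_0\le j<\tau$, the event $\mathrm{Far}_j$ forces $\tau=j+1$. Let $B_J=\sum b_j$, summed over $j_0\le j<\min\{\tau,J\}$. Lemma~\ref{lma:escape} and \eqref{eq:bj} give
\[
\EE B_J\le\frac CT(\EE B_J+1)+C .
\]
Thus $\EE B_J$ is bounded uniformly in $J$. Since $b_j\ge f_j$ and $\sum f_j=\infty$, it follows that $\tau<\infty$ almost surely. This holds for every $j_0$, so almost surely \eqref{eq:three} fails for infinitely many $j$. If the iterates converge as in the statement, only the middle condition can fail for large $j$. Hence $\omega(\bar w)\le\Lambda^{-5}$.

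Convergence of $w^k$ gives $c^k\to0$. Since $\|\Delta^k\|\le\|x^k-x^{k-1}\|+\sigma_k$, we have $s_j\le\sqrt\rho\,s_{j-1}+o(1)$. So $s_j\to0$ and $r_k\to0$. In Lemma~\ref{lma:compare} we have $\limsup\delta_k\le2\Lambda$ and $\theta_k\le C\rho T^2$. Therefore
\[
\limsup_{k\to\infty}\big(F(x^k)+g(z^k)\big)\le\val(\pi)+2\Lambda^{-3}+C\rho T^2\le\val(\pi)+\Lambda^{-1}.\qedhere
\]
\end{proof}

\appendix
\section{Proofs of Technical Lemmas and Propositions}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lma:spectral}}
\begin{proof}
Let $G=I-M^{-1}S$, let $\varrho$ be its spectral radius, and put $\kappa=\mu/\|M\|_{op}^2$. We first show that $\varrho^{2N}\ge1+\kappa\omega$. We may assume that $S$ is nonsingular, since otherwise we can apply the bound to $S-tI$ and let $t\downarrow0$.

Put $q(x)=-x^HSx$. The step $\Delta=Gx-x$ satisfies $M\Delta=-Sx$. Using $M+M^T=S+D$, we get
\begin{equation}\label{eq:stein}
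q(Gx)=q(x)+\Delta^HD\Delta\ge q(x)+\kappa\|Sx\|^2 .
\end{equation}
So $G$ has no eigenvalue of modulus one, and $\RR^N=E_s\oplus E_u$ splits into its stable and unstable invariant subspaces. Iterating \eqref{eq:stein} forward shows that $q\le0$ on $E_s$. Iterating it backward shows that $q$ is positive definite on $E_u$. Since $q$ takes positive values, $E_u\ne\{0\}$ and $\varrho>1$.

Equip $E_u$ with the inner product defined by $q$. By \eqref{eq:stein}, all singular values of $G|_{E_u}$ are at least one. Their product is $|\det G|_{E_u}|\le\varrho^N$, so each is at most $\varrho^N$. By \eqref{eq:stein} again,
\[
\kappa\|Sx\|^2\le(\varrho^{2N}-1)\,q(x)\qquad(x\in E_u).
\]
Suppose that $\varrho^{2N}-1<\kappa\omega$. Let $e$ be a real unit vector with $q(e)\ge\omega$. Every nonzero $x\in E_u$ then satisfies $(e^TSx)^2\le\|Sx\|^2<q(e)q(x)$. Hence $q(x+te)>0$ whenever $(x,t)\in E_u\times\RR$ is nonzero. So $q$ is positive definite on a subspace of dimension $\dim E_u+1$. That subspace meets $E_s$ nontrivially, which is a contradiction.

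Now let $\lambda$ be an eigenvalue of $G$ with $|\lambda|=\varrho$. The matrix $M-S-\lambda M$ is singular, so it has a unit left null vector $v$. Then $v^HMv=v^HSv/(1-\lambda)$. Substituting this in $2\operatorname{Re}(v^HMv)=v^HSv+v^HDv$ gives
\[
|v^HSv|=v^HDv\,\frac{|1-\lambda|^2}{|\lambda|^2-1}\ge\mu\,\frac{|\lambda|-1}{|\lambda|+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lma:anti}}
\begin{proof}
We may assume $\|u\|=1$. The variable $|u^H\xi|^2$ lies in $[0,1]$ and has mean $1/N$. So it is at least $1/(2N)$ with probability at least $1/(2N)$. This event is invariant under $\xi\mapsto-\xi$, and at least one of $|\alpha\pm u^H\xi|$ is at least $|u^H\xi|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nuclear}}
\begin{proof}
Let $\cT=\{E_1B_1^T+B_2E_2^T\}$ be the tangent space to the matrices of rank $r$ at $X^*$, and put $z^*=b-\cA X^*$. Let $(U,V)$ minimize $\frac12\|U-\gamma G\|^2+\frac12\|V\|^2$ subject to $UV^T=X^*$. Then $U=E_1R_1$ and $V=E_2R_2$ with $R_1,R_2$ invertible. As $\gamma\to0$, these minimizers stay bounded. Every limit point is a factorization of least norm, so it has $R_1=R_2=\Sigma^{1/2}O$ with $O$ orthogonal.

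\emph{Step 1: the tangential part of the multiplier.} The map $(\dot U,\dot V)\mapsto\dot UV^T+U\dot V^T$ has image $\cT$. Its kernel consists of the pairs $(UK,-VK^T)$, which are the velocities of the feasible curves $(Ue^{tK},Ve^{-tK^T})$. The gradient $(U-\gamma G,V)$ is therefore orthogonal to this kernel. So there is $Y_0\in\cT$ with
\begin{equation}\label{eq:stat}
Y_0V=U-\gamma G,\qquad Y_0^TU=V .
\end{equation}
As $\gamma\to0$, these equations give $Y_0E_2\to E_1$ and $Y_0^TE_1\to E_2$. Since $Y_0\in\cT$, it follows that $Y_0\to E_1E_2^T$.

Comparing $(U,V)$ with $(UO,VO)$ for all orthogonal $O$ shows that $U^TG$ is symmetric and positive semidefinite. Since $U^TG=R_1^TE_1^TG$, there is $\theta>0$ with $U^TG\succeq\theta I$ for all small $\gamma$.

\emph{Step 2: the normal part.} Put $\cY=\cA^T\partial g(z^*)$ and $\mathcal{W}=\{W\in\cT^\perp:\|W\|_{op}\le1\}$. As $g$ is polyhedral, $\partial\phi(X^*)=E_1E_2^T+\mathcal{W}-\cY$. By sharpness, $0$ is an interior point of this set. The relative interior of a sum of convex sets is the sum of their relative interiors \cite[Corollary~6.6.2]{Rock}. So there is $W_1\in\cT^\perp$ with $\|W_1\|_{op}<1$ and $E_1E_2^T+W_1\in\cY$.

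For small $\gamma$, the matrix $-2(Y_0-E_1E_2^T)$ also lies in $\partial\phi(X^*)$. Hence $2Y_0-E_1E_2^T+W_2\in\cY$ for some $W_2\in\mathcal{W}$. Averaging the two elements of $\cY$ gives
\[
Y=Y_0+W\in\cY,\qquad W\in\cT^\perp,\qquad\|W\|_{op}\le\tfrac12(1+\|W_1\|_{op})<1 .
\]
Write $Y=\cA^Ty$ with $y\in\partial g(z^*)$, and put $w^*=-y$. Since $WV=0$ and $W^TU=0$, \eqref{eq:stat} holds with $Y$ in place of $Y_0$. Thus $(U,V,z^*,w^*)$ is a KKT point of $(\mathrm{NN}_\gamma)$.

\emph{Step 3: strictness.} The matrix $S(w^*)$ is positive definite if and only if $P=I-YY^T$ is. By \eqref{eq:stat}, $PU=\gamma G$. If $E_1^Tv=0$, then $Y^Tv=W^Tv+(Y_0-E_1E_2^T)^Tv$. So there is $\theta'>0$ such that $v^TPv\ge\theta'\|v\|^2$ for all such $v$ and all small $\gamma$. Every vector can be written as $Uu+v$ with $E_1^Tv=0$, and
\[
(Uu+v)^TP(Uu+v)\ge\gamma\theta\|u\|^2-2\gamma\|G\|_{op}\|u\|\|v\|+\theta'\|v\|^2 .
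\]
The right side is positive definite once $\gamma\|G\|_{op}^2<\theta\theta'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:poly}}
Let $\cV$ be the real zero set of the $\psi_i$, and let $I(\cV)$ be the ideal of polynomials vanishing on $\cV$. Let $\cQ$ be the set of polynomials $\sigma_0+\sum_l\sigma_lq_l$ with sums of squares $\sigma_l$. Let $\cQ_s$ be the subset in which each summand has degree at most $2s$.

We use the following theorem of Marshall \cite[Theorem~9.5.3]{Mar}, in the form given by Nie \cite[proof of Theorem~1.1]{Nie}. Suppose that the constraints include a ball constraint. If the three optimality conditions in Proposition~\ref{prop:poly} hold at every global minimizer of a polynomial $\tilde p$, then $\tilde p-\min\tilde p\in I(\cV)+\cQ$.

\begin{proof}
Let $t^*$ be the minimizer and $p^*=p(t^*)$. By second-order sufficiency, uniqueness, and compactness, $p$ grows quadratically away from $t^*$ on the feasible set. So for small $\alpha>0$, the polynomial $p-\alpha\|t-t^*\|^2$ also has the unique minimizer $t^*$ and satisfies the three conditions there. Hence
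\[
p-p^*-\alpha\|t-t^*\|^2\in I(\cV)+\cQ_s
\]
for some $s$. We take $2s$ to be at least the degree of all the data.

For each monomial $t^\gamma$, induction on $|\gamma|$ shows that $R^{2|\gamma|}-t^{2\gamma}\in\cQ_{|\gamma|}$. Multiplying by $(t_i-t_i^*)^2$, we find that for small $\alpha'>0$,
\[
\alpha\|t-t^*\|^2-\alpha'\sum_i\sum_{|\gamma|<s}\big(t^\gamma(t_i-t_i^*)\big)^2\in\cQ_s .
\]
Let $\mathbf{m}(t)$ be the vector of monomials of degrees $1$ to $s$, and put $y^*=\mathbf{m}(t^*)$. The polynomials $t^\gamma(t_i-t_i^*)$ with $|\gamma|<s$ span the same space as the entries of $\mathbf{m}(t)-y^*$. It follows that, for $t\in\cV$,
\begin{equation}\label{eq:sos}
p(t)-p^*=(\mathbf{m}(t)-y^*)^TP(\mathbf{m}(t)-y^*)+\sum_{l\ge1}q_l(t)\,\mathbf{m}_l(t)^TW_l\,\mathbf{m}_l(t),
\end{equation}
with $P\succ0$ and $W_l\succeq0$. Here $\mathbf{m}_l$ lists the monomials of degree at most $s-\lceil\frac12\deg q_l\rceil$, including $1$. The squares in $\sigma_0$ have been absorbed into $P$. This is possible because all terms are nonnegative at $t^*$ and sum to zero there, so each square vanishes at $t^*$.

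Choose a quadratic function $F(y)$ and quadratic symmetric matrices $Z_l(y)$ with $F(\mathbf{m}(t))=p(t)$ and $Z_l(\mathbf{m}(t))=q_l(t)\mathbf{m}_l(t)\mathbf{m}_l(t)^T$. Let the components of $A_0(y)$ be a basis of the polynomials of degree at most two that vanish on $\mathbf{m}(\cV)$. Then $A_0(y)=0$ exactly when $y=\mathbf{m}(t)$ with $t\in\cV$. The original problem is therefore equivalent to
\[
\min\ \{F(y)+g(z):\ A_0(y)=0,\ Z_l(y)-z_l=0\text{ for all }l\},
\]
where $g$ is the indicator function of $\{z_l\succeq0\text{ for all }l\}$.

By \eqref{eq:sos}, the quadratic polynomial
\[
F(y)-p^*-(y-y^*)^TP(y-y^*)-\sum_l\la W_l,Z_l(y)\ra
\]
vanishes on $\mathbf{m}(\cV)$. So it equals $-\la w_0,A_0(y)\ra$ for some $w_0$. At the multiplier $(w_0,(-W_l)_l)$, the Lagrangian is
\[
p^*+(y-y^*)^TP(y-y^*)+\sum_l\la W_l,z_l\ra+g(z)\ \ge\ p^*+(y-y^*)^TP(y-y^*).
\]
This is a strict certificate. The construction \eqref{eq:dup} makes the problem biaffine.
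\end{proof}

\end{document}
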